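\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bc}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ve}{\varepsilon}
\newcommand{\oa}{\overline\alpha}
\newcommand{\ow}{\overline w}
\newcommand{\ox}{\overline x}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Hopf Bifurcation from Relative Equilibria:\\
A Short Proof without Equivariant Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Balanov, Kravetc, Krawcewicz and
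Rachinskii on the bifurcation of relative periodic solutions in
$\Gamma\times S^1$-symmetric functional differential equations. The
equivariant degree is replaced by one product of linear forms in the
cohomology ring of $S^2\times\CP^{k-1}$. As in the original theorem, the
equation is only $C^1$, and the critical roots may be multiple, resonant and
non-transversal. A $D_4$-symmetric example clarifies what the count of
branches means at a resonance.
\end{abstract}

\section{Introduction}

In a system with circular symmetry, a {\it relative equilibrium} is a motion
that looks stationary in a uniformly rotating frame, and a {\it relative
periodic solution} is one that looks periodic in such a frame. Motions of the
second kind branch from those of the first when characteristic roots cross the
imaginary axis. If the system also has a finite symmetry group $\Gamma$, then
these roots are often multiple, and one wants to know the symmetries of the new
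solutions as well.

For ordinary differential equations this bifurcation was analyzed by Krupa
\cite{Krupa}, and for parabolic equations by Wulff \cite{Wulff}, who used the
Lyapunov--Schmidt reduction. For functional differential equations (FDEs),
Balanov, Kravetc, Krawcewicz and Rachinskii \cite[Theorem 3.10]{BKKR} obtained
a criterion in terms of crossing numbers, which needs no simplicity,
transversality or non-resonance of the roots. Their proof relies on the twisted
equivariant degree \cite{AED}, on the local bifurcation theorem for that degree,
and on a product formula for basic degrees in the Euler ring.

In related settings, parts of this apparatus have since been removed. Hooton,
Balanov and Rachinskii \cite{HBR} restrict the problem to a fixed-point space,
where they need the $S^1$-degree and the computational formula
\cite[Theorem 4.23]{AED}. Ghanem \cite{Ghanem} keeps the twisted degree but
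finds its coefficients at maximal orbit types without ring multiplication. The
classical treatments of multiple roots use the Fuller index \cite{CMY}, generic
approximation \cite{Fiedler}, or an obstruction on a complex projective space
computed by Bott periodicity \cite{Ize}.

The proof below uses none of these theories. The implicit function theorem
reduces the FDE to $k$ complex equations, which we view as a section of a sum
of $k$ line bundles. The Euler class of this sum is
\begin{equation}\label{eq:euler}
\prod_{j=1}^k(c_ja+l_jb)
=l_1\cdots l_k\Big(\sum_{j=1}^k\frac{c_j}{l_j}\Big)\,ab^{k-1}
\qquad\text{in }\ \bz[a,b]/(a^2,b^k),
\end{equation}
where the $l_j$ are Fourier modes and the $c_j$ are winding numbers. If this
class is non-zero, the Mayer--Vietoris sequence gives a connected set of
solutions. Thus no invariant has to be constructed, extended to Banach spaces,
or computed from axioms. Beyond elementary analysis and representation theory,
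we use only the textbook facts listed in Section \ref{sec:jargon}.

Several ingredients are borrowed. The rotating frame with an unknown frequency
correction is that of \cite{BKKR}. Restriction to fixed-point spaces goes back
to Golubitsky and Stewart \cite{GS} (see also \cite{Fiedler}), and the
evaluation of crossing numbers on these spaces is standard
\cite{AED,HBR,Ghanem}. The statement of our finite-dimensional Proposition
\ref{prop} is known from degree theory, and the work closest to its proof is
Ize's \cite{Ize}. The weighted sum in \eqref{eq:euler}, the passage to a
highest resonant mode and the power substitution used below are familiar from
\cite{CMY,Ize,IV}. Euler classes are the usual tool for parametrized
Borsuk--Ulam theorems \cite{Dold,CS}, and characteristic classes have been
applied to bifurcation in \cite{Bartsch,Pej}. Our contribution is the direct
proof of Proposition \ref{prop} and the resulting short derivation of the whole
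theorem.

Section \ref{sec:jargon} fixes the terminology. In Section \ref{sec:FDE} we
prove the finite-dimensional proposition, and then state and prove the theorem
(Theorem \ref{main}). Section \ref{sec:example} shows that the branches counted
in the theorem, which are disjoint in the absence of resonance, may be forced
to overlap at a resonance.

\section{Equivariant and Topological Jargon}\label{sec:jargon}

For an action of a group $G$ on $X$, we write $G_x$ for the isotropy group of
$x$, $X^H$ for the set of points fixed by a subgroup $H$, and $(H)$ for the
conjugacy class of $H$. The classes $(G_x)$ are the {\it orbit types}; they are
ordered by inclusion of representatives. An equivariant map sends $H$-fixed
points to $H$-fixed points.

Let $\cH$ be a finite group and $\cK=\cH\times S^1$. A {\it twisted} subgroup
of $\cK$ is the graph $\cL=L^\varphi$ of a homomorphism $\varphi:L\to S^1$,
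where $L\le\cH$. The number of circles in $\cK/\cL$ is
$|\cK/\cL|_{S^1}=[\cH:L]$. A complex $\cH$-representation $U$ is a
$\cK$-representation, with $S^1$ acting by scalars, and its non-zero vectors
have twisted isotropy groups. Hence, if $(\cL)$ is a {\it maximal} twisted
orbit type in $U$, then
\begin{equation}\label{eq:max}
\cK_v=\cL\qquad\text{for all }\ v\in U^{\cL}\setminus\{0\}.
\end{equation}

We use integral singular cohomology, its Mayer--Vietoris sequence, and the
following facts. See \cite{MS,Hus} for (F1)--(F3) and \cite[Chapter I]{Why} for
(F4).
\begin{itemize}
\item[(F1)] A complex vector bundle $\xi$ of rank $k$ over a metrizable space
$P$ has an Euler class $e(\xi)\in H^{2k}(P)$. It is natural under pull-back and
vanishes if $\xi$ has a section without zeros. One has
$e(\xi\oplus\xi')=e(\xi)e(\xi')$ and, for line bundles,
$e(\xi\otimes\xi')=e(\xi)+e(\xi')$.

\item[(F2)] A loop $A$ of invertible complex matrices is homotopic to
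$\operatorname{diag}(\det A,1,\dots,1)$. So the bundle over $S^2$ glued from
two trivial bundles by means of $A$ is the sum of a line bundle and a trivial
bundle. This line bundle has Euler class $d\cdot a$, where $d$ is the winding
number of $\det A$ and $a$ is a fixed generator of $H^2(S^2)$.

\item[(F3)] Let $\eta$ be the hyperplane bundle over $\CP^{k-1}=S^{2k-1}/S^1$.
Sections of its tensor power $\eta^l$ are the continuous functions
$s:S^{2k-1}\to\bc$ with $s(\zeta u)=\zeta^ls(u)$ for $\zeta\in S^1$. With
$b=e(\eta)$, one has $H^*(S^2\times\CP^{k-1})=\bz[a,b]/(a^2,b^k)$.

\item[(F4)] Let $Z$ be a compact metric space. If the connected component of
$p\in Z$ misses a closed set $Z'\subset Z$, then $Z$ is a disjoint union of
compact sets $Z_0\ni p$ and $Z_1\supset Z'$.
\end{itemize}

\section{$\Gamma\times S^1$-Symmetric FDEs}\label{sec:FDE}

\subsection{Notation and setting}

Let $\Gamma$ be a finite group, and let $\mathcal G=\Gamma\times S^1$ act
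orthogonally on $V=\br^n$, with $e^{i\tau}\in S^1$ acting as $e^{\tau J}$. The
group acts pointwise on $C_{-r}(V)=C([-r,0];V)$. Writing
$x_t(\theta)=x(t+\theta)$, we study the equation
\begin{equation}\label{eq:fde}
\dot x(t)=f(\alpha,x_t).
\end{equation}
The hypotheses carry the same labels as in \cite{BKKR}.
\begin{itemize}
\item[(A0)] The map $f:\br\times C_{-r}(V)\to V$ is of class $C^1$ and
$\mathcal G$-equivariant.
\end{itemize}
By equivariance, $x(t)=e^{wtJ}u(t)$ solves \eqref{eq:fde} if and only if
\begin{equation}\label{eq:frame}
\dot u(t)=F(\alpha,w,u_t),\qquad
F(\alpha,w,\psi):=f(\alpha,e^{wJ\cdot}\psi)-wJ\psi(0).
\end{equation}
The map $F$ is again $C^1$ and equivariant. Its restriction to constant
functions $\psi\equiv x$ is denoted by $\Phi(\alpha,w,x)$. Zeros of $\Phi$ with
$Jx\ne0$ represent relative equilibria.

\subsection{Two-parameter bifurcation in finite dimensions}

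Let $E=E_1\oplus\dots\oplus E_m$ be an orthogonal sum of finite-dimensional
Hermitian spaces, some of which may be zero. Let $\zeta\in S^1$ act on $E_l$ as
multiplication by $\zeta^l$. Let $\Lambda\subset\br^2$ be a closed rectangle
with center $\mu_o$. Consider a continuous map $g(\mu,z)\in E$, defined for
$\mu\in\Lambda$ and small $z\in E$, which is $S^1$-equivariant in $z$ and
satisfies
\begin{equation}\label{eq:g}
g(\mu,z)=A(\mu)z+o(|z|)\quad\text{uniformly in }\mu,\qquad
A(\mu)=A_1(\mu)\oplus\dots\oplus A_m(\mu).
\end{equation}
Here $A_l(\mu):E_l\to E_l$ is complex linear and continuous in $\mu$. Put
\[
Z_\rho:=\{(\mu,z):\ g(\mu,z)=0,\ 0<|z|\le\rho\}\cup\{(\mu_o,0)\}.
\]

\begin{proposition}\label{prop}
Suppose that $A(\mu)$ is invertible for $\mu\ne\mu_o$, and that the winding
numbers $d_l$ of $\det A_l$ along $\partial\Lambda$ are not all zero. Then for
every small $\rho>0$ the set $Z_\rho$ is compact, and the component of
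$(\mu_o,0)$ in $Z_\rho$ contains a point with $|z|=\rho$.
\end{proposition}

\begin{proof}
{\it (a) Preparation.} Suppose that zeros $(\mu_i,z_i)$ of $g$ with $z_i\neq0$
tend to $(\mu,0)$. By \eqref{eq:g}, every limit point of $z_i/|z_i|$ lies in
$\ker A(\mu)$, so $\mu=\mu_o$. Hence $Z_\rho$ is compact.

Let $q$ be the largest index with $d_q\ne0$. It suffices to treat the
restriction of $g$ to $E^{\bz_q}=\bigoplus_{q\mid l}E_l$, where $d_q$ is the
only non-zero winding number. So we may assume that
\begin{equation}\label{eq:sum}
\sum_l d_l/l\ne0.
\end{equation}
Take $\rho$ so small that
\begin{equation}\label{eq:close}
|A(\mu)^{-1}g(\mu,z)-z|<|z|\qquad
\text{for }\mu\in\partial\Lambda,\ 0<|z|\le\rho.
\end{equation}

\smallskip
{\it (b) The equation as a section.} Form a sphere $S^2$ by attaching to
$\Lambda$ the cone $C$ over $\partial\Lambda$. Points of $C$ are written
$(\mu,\kappa)$, with $\kappa=0$ at the vertex and $\kappa=1$ on
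$\partial\Lambda$. Let $\xi_l$ be the bundle over $S^2$ obtained by gluing
$C\times E_l$ to $\Lambda\times E_l$ via $v\mapsto A_l(\mu)v$. The formulas
\[
G(p,z):=\begin{cases}
g(\mu,z),& p=\mu\in\Lambda,\\
(1-\kappa)z+\kappa A(\mu)^{-1}g(\mu,z),& p=(\mu,\kappa)\in C,
\end{cases}
\]
agree under the gluing. They define a vector in the fiber of
$\bigoplus_l\xi_l$ over $p$, which is continuous in $(p,z)$ and equivariant in
$z$. By \eqref{eq:close}, it is non-zero when $p\in C$ and $0<|z|\le\rho$.

Choose an orthonormal basis in each $E_l$. Then $E=\bc^k$, and $\zeta$ acts on
the $j$-th coordinate as $\zeta^{l_j}$. For $u\in S^{2k-1}$, let $\pi(u)$ be the
unit vector in the direction of $(u_1^{l_1},\dots,u_k^{l_k})$. Replacing $u$ by
$\zeta u$ multiplies the $\xi_l$-component of $G(p,t\pi(u))$ by $\zeta^l$.
Therefore, by (F3), $G(p,t\pi(u))$ is a section of the bundle
\[
\Xi:=\bigoplus_l\xi_l\otimes\eta^l\qquad\text{over}\qquad
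P:=S^2\times\CP^{k-1}\times(0,\rho].
\]
It vanishes at $(p,[u],t)$ exactly when $p\in\Lambda$ and
$(p,t\pi(u))\in Z_\rho$.

By (F1) and (F2), $\Xi$ is a sum of $k$ line bundles with Euler classes
$c_ja+l_jb$, where the integers $c_j$ with $l_j=l$ add up to $d_l$. So
\eqref{eq:euler} and \eqref{eq:sum} give $e(\Xi)\neq0$.

\smallskip
{\it (c) Connectedness.} Suppose that the conclusion fails. By (F4), $Z_\rho$
is a disjoint union of compact sets $Z_0\ni(\mu_o,0)$ and $Z_1$, with
$|z|<\rho$ on $Z_0$. By compactness, $|z|>\rho'$ on $Z_1$ for some
$\rho'\in(0,\rho)$. Both sets are $S^1$-invariant, since orbits are connected.
For $i=0,1$, let $O_i$ be the complement in $P$ of the closed set
$\{(p,[u],t):(p,t\pi(u))\in Z_i\}$.

The sets $O_0$ and $O_1$ cover $P$. The section has no zeros on $O_0\cap O_1$,
so $e(\Xi)$ restricts to zero there. By the Mayer--Vietoris sequence, there is
a class $\omega\in H^{2k}(P)$ with
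\[
\omega|_{O_0}=0,\qquad \omega|_{O_1}=e(\Xi)|_{O_1}.
\]
But $O_0$ contains the slice $t=\rho$, the set $O_1$ contains the slice
$t=\rho'$, and each slice is a deformation retract of $P$. Hence $\omega=0$ and
$\omega=e(\Xi)$, which contradicts step (b).
\end{proof}

\subsection{Hopf bifurcation of relative periodic solutions}\label{sec:hopf}

\paragraph{The relative equilibrium.} Fix a zero $(\oa,\ow,\ox)$ of $\Phi$ with
$J\ox\ne0$, and assume:
\begin{itemize}
\item[(A3)] The derivative $D_{(w,x)}\Phi(\oa,\ow,\ox):\br\times V\to V$ has a
one-dimensional kernel.
\item[(A4)] The point $\ox$ has the symmetry group $\cH\le\mathcal G$.
\end{itemize}
The group $\cH$ is finite because $J\ox\ne0$. By equivariance, the kernel in
(A3) is spanned by $(0,J\ox)$. So, with $W:=(J\ox)^\perp$,
\begin{equation}\label{eq:iso}
D_{(w,x)}\Phi(\oa,\ow,\ox):\br\times W\to V\quad\text{is an isomorphism.}
\end{equation}
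For $\alpha$ near $\oa$, the equation $\Phi=0$ thus has a unique solution
$(w(\alpha),x(\alpha))\in\br\times(\ox+W)$ near $(\ow,\ox)$, and this solution
is $C^1$ in $\alpha$. Since $\cH$ preserves $\ox+W$, uniqueness gives
$x(\alpha)\in V^{\cH}$.

\paragraph{Crossing numbers.} On the complexification $V^c$ of $V$, define the
characteristic matrix
\[
\Delta(\alpha,\lambda)v:=\lambda v
-D_\psi F(\alpha,w(\alpha),x(\alpha))(e^{\lambda\cdot}v).
\]
It is continuous in $(\alpha,\lambda)$, entire in $\lambda$, and commutes with
$\cK:=\cH\times S^1$. On the imaginary axis
$\Delta(\oa,\lambda)=\lambda\,\mathrm{Id}+O(1)$, which is invertible for large
$|\lambda|$. In particular, the zeros of $\det\Delta(\oa,\cdot)$ are isolated.
We assume:
\begin{itemize}
\item[(A5)] $\det\Delta(\oa,i\beta_o)=0$ for some $\beta_o>0$, while
$\det\Delta(\alpha,i\beta)\ne0$ for all $\beta>0$ and all $\alpha\ne\oa$ near
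$\oa$.
\end{itemize}
Choose $\ve\in(0,\beta_o)$ so that $i\beta_o$ is the only zero of
$\det\Delta(\oa,\cdot)$ in the rectangle
\[
Q:=\{\lambda:\ 0\le\operatorname{Re}\lambda\le\ve,\
|\operatorname{Im}\lambda-\beta_o|\le\ve\}.
\]
Then choose a small $\delta>0$ so that, for $|\alpha-\oa|\le\delta$, there are
no zeros on the three closed sides of $Q$ not contained in the imaginary axis.
Let $U\subset V^c$ be a complex subspace invariant under all
$\Delta(\alpha,\lambda)$, and let $\ft^\pm(U)$ be the number of zeros of
$\det\Delta(\oa\pm\delta,\cdot)|_U$ in $Q$, counted with multiplicity. The
{\it crossing number} of $U$ is
\[
\ft(U):=\ft^-(U)-\ft^+(U).
\]
By (A5) and the argument principle, it does not depend on the choice of small
$\ve$ and $\delta$. In particular, it is defined for the $\cK$-isotypical
components $U_j$ of $V^c$, which are the complex $\cH$-isotypical components.

\paragraph{Branches.} We look for relative periodic solutions of \eqref{eq:fde}
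of the form
\begin{equation}\label{eq:ansatz}
x(t)=e^{(w(\alpha)+\phi)tJ}\big(x(\alpha)+y(\beta t)\big),
\end{equation}
where $\beta>0$ and $y$ is non-constant and $2\pi$-periodic. Such a solution is
recorded as $(\alpha,\beta,\phi,y)\in\br^3\times C^1(S^1;V)$. The group $\cK$
acts on the last entry by $((h,e^{i\tau})y)(s)=hy(s+\tau)$.

\begin{definition}\label{def:branch}
A non-empty set $K$ of solutions \eqref{eq:ansatz} is a {\it continuous branch}
bifurcating from $(\oa,\ow,\ox)$ if:
\begin{itemize}
\item[(i)] $K\cup\{(\oa,\beta_o,0,0)\}$ is compact and connected;
\item[(ii)] $(\alpha,\beta)\to(\oa,\beta_o)$ and $\phi=o(\|y\|_\infty)$ as
$\|y\|_\infty\to0$ in $K$.
\end{itemize}
It has {\it minimal symmetry} $(\cL)$ if some conjugate of $\cL$ fixes all its
points.
\end{definition}

\begin{theorem}\label{main}
Let (A0) and (A3)--(A5) hold. Let $(\cL)$ be a maximal twisted orbit type in
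$V^c$, and let $\mathfrak N$ consist of the components $U_j$ in which this
orbit type occurs. Suppose that
\begin{itemize}
\item[(i)] $\ft(U_j)\ne0$ for some $U_j\in\mathfrak N$;
\item[(ii)] $\ft(U_j)\,\ft(U_{j'})\ge0$ for all $U_j,U_{j'}\in\mathfrak N$.
\end{itemize}
Then at least $|\cK/\cL|_{S^1}$ distinct continuous branches of relative
periodic solutions with minimal symmetry $(\cL)$ bifurcate from
$(\oa,\ow,\ox)$, each of them invariant under time shifts of $y$.

If, in addition, $\det\Delta(\oa,il\beta_o)\neq0$ for all integers $l\ge2$,
then the branches can be chosen pairwise disjoint and of orbit type exactly
$(\cL)$.
\end{theorem}

\begin{remark}
The first assertion is \cite[Theorem 3.10]{BKKR}, with these differences of
wording. Definition \ref{def:branch} asks for somewhat more than
\cite[Definition 3.9]{BKKR}. Isotypical multiplicities, used there, change each
crossing number by a positive factor only. The hypothesis that $(\cL)$ be
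maximal in the component from (i) holds automatically. Condition (A5) is
printed there with $\beta\geq0$, which must mean $\beta>0$ because $0$ is
always a root. Finally, the number of circles in $\cK/\cL$ is written there as
$|\cH/\cL|_{S^1}$.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

Write $\mu=(\alpha,\beta)$, $\mu_o=(\oa,\beta_o)$ and
$\Lambda=[\oa-\delta,\oa+\delta]\times[\beta_o-\ve,\beta_o+\ve]$. We decrease
$\ve$, and then $\delta$, whenever necessary. The Fourier coefficients of $y$
are denoted by $\hat y_l\in V^c$.

\medskip
{\it (a) The operator equation.} Put
\[
X:=\{(\phi,y)\in\br\times C^1(S^1;V):\ \hat y_0\in W\},\qquad Y:=C(S^1;V),
\]
and define $\cN(\mu,\cdot):X\to Y$ by
\[
\cN(\mu,\phi,y)(s):=\beta y'(s)
-F\big(\alpha,\,w(\alpha)+\phi,\,x(\alpha)+y(s+\beta\,\cdot)\big).
\]
By \eqref{eq:frame}, every zero of $\cN$ with non-constant $y$ gives a solution
\eqref{eq:ansatz}. The map $\cN$ is $\cK$-equivariant, and $\cN(\mu,0)=0$.

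The linear operator $T_\beta:C^1(S^1;V)\to C(S^1;C_{-r}(V))$ given by
$(T_\beta y)(s)=y(s+\beta\,\cdot)$ is compact, and
$\|T_\beta-T_{\beta'}\|\le r|\beta-\beta'|$. Composition with the $C^1$-map $F$
is $C^1$ in the supremum norm. Hence $\cN$ and its derivative in $(\phi,y)$ are
jointly continuous. No differentiability in $\mu$ will be needed.

Let $A(\mu):X\to Y$ be this derivative at $(\phi,y)=0$. It is a compact
perturbation of $(\phi,y)\mapsto\beta y'$, whose kernel $\br\times W$ and
cokernel $V$ both have dimension $n$. So $A(\mu)$ is Fredholm of index zero.
The $l$-th Fourier coefficient of $A(\mu)(\phi,y)$ is
\begin{equation}\label{eq:modes}
\begin{cases}
\Delta(\alpha,il\beta)\,\hat y_l,& l\ne0,\\
-D_{(w,x)}\Phi(\alpha,w(\alpha),x(\alpha))(\phi,\hat y_0),& l=0.
\end{cases}
\end{equation}

\medskip
{\it (b) Reduction to finitely many modes.} Let $m\ge1$ be the largest integer
with $\det\Delta(\oa,im\beta_o)=0$. Let $E$ be the space of $V$-valued
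trigonometric polynomials with modes $1\le|l|\le m$. The coefficients
$\hat y_1,\dots,\hat y_m$ identify $E$ with $E_1\oplus\dots\oplus E_m$, where
$E_l=V^c$ and $(h,\zeta)\in\cK$ acts on $E_l$ as $\zeta^lh$. We regard $E$ as a
subspace of $Y$ and, with $\phi=0$, of $X$. Write $X=E\oplus X'$ and
$Y=E\oplus Y'$, where the complements are defined by the vanishing of these
modes. Let $\Pi$ be the projection onto $E$.

By \eqref{eq:modes}, $A(\mu)$ is block diagonal for these splittings. The block
$A(\mu_o):X'\to Y'$ has index zero, and it is injective by \eqref{eq:iso} and
the choice of $m$. So it is invertible. By the implicit function theorem with a
continuous parameter, the equation
\[
(\mathrm{Id}-\Pi)\,\cN(\mu,z+z')=0,\qquad z\in E,\ z'\in X',
\]
has a unique small solution $z'=\sigma(\mu,z)$ for $(\mu,z)$ near $(\mu_o,0)$,
and $\sigma$ and $D_z\sigma$ are continuous. Uniqueness shows that $\sigma$ is
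$\cK$-equivariant and $\sigma(\mu,0)=0$. The block diagonal form gives
$D_z\sigma(\mu,0)=0$. Therefore $\sigma=o(|z|)$ uniformly on $\Lambda$, and
\[
g(\mu,z):=\Pi\,\cN(\mu,z+\sigma(\mu,z))
\]
is a $\cK$-equivariant map of the form \eqref{eq:g} with
$A_l(\mu)=\Delta(\alpha,il\beta)$. Each zero of $g$ gives a zero
$(\mu,z+\sigma(\mu,z))$ of $\cN$. For small $\Lambda$, the matrices
$A_1,\dots,A_m$ are invertible on $\Lambda\setminus\{\mu_o\}$. This follows
from (A5) when $\alpha\ne\oa$, and from the isolation of the zeros of
$\det\Delta(\oa,\cdot)$ when $\alpha=\oa$.

\medskip
{\it (c) The winding number.} Put $U:=(V^c)^{\cL}=\bigoplus_jU_j^{\cL}$. By
\eqref{eq:max}, $U_j^{\cL}\ne0$ exactly when $U_j\in\mathfrak N$. Write
$U_j=\mathcal U_j\otimes\bc^{n_j}$ with $\mathcal U_j$ irreducible. By Schur's
lemma, $\Delta$ acts on the second factor only, while
$U_j^{\cL}=\mathcal U_j^{\cL}\otimes\bc^{n_j}$. So hypotheses (i) and (ii) give
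\[
\ft(U)=\sum_{U_j\in\mathfrak N}
\frac{\dim\mathcal U_j^{\cL}}{\dim\mathcal U_j}\;\ft(U_j)\ne0.
\]

The function $\det\Delta|_U$ has no zeros on the edges of the box
$[\oa-\delta,\oa+\delta]\times Q$. Its winding numbers around the six outward
oriented faces add up to zero, since each edge is traversed once in each
direction. Three faces contain no zeros and contribute nothing. The two faces
$\alpha=\oa\pm\delta$ together contribute $\pm\ft(U)$, by the argument
principle. The remaining face, $\operatorname{Re}\lambda=0$, is $\Lambda$.
Hence the winding number of $\det A_1|_U$ along $\partial\Lambda$ is
$\pm\ft(U)\neq0$.

\medskip
{\it (d) Existence of a branch.} The map $g$ restricts to an $S^1$-equivariant
map on $E^{\cL}=\bigoplus_lE_l^{\cL}$, and $E_1^{\cL}=U$. By steps (b) and (c),
Proposition \ref{prop} applies to this restriction. For small $\rho$, take the
component that it provides, delete $(\mu_o,0)$, and let $K_\rho$ be the image
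of the rest under the continuous map
\[
(\mu,z)\mapsto(\mu,\phi,y):=(\mu,z+\sigma(\mu,z)).
\]
On $K_\rho$ we have $\cN=0$ and $\Pi y=z\ne0$, so $y$ is non-constant.
Condition (i) of Definition \ref{def:branch} holds by continuity. If
$\|y\|_\infty\to0$, then $|z|=O(\|y\|_\infty)\to0$. So $\mu\to\mu_o$ by
compactness of $Z_\rho$, and $\phi=o(\|y\|_\infty)$ because $\sigma=o(|z|)$.
Thus $K_\rho$ is a continuous branch. It is fixed pointwise by $\cL$, it is
invariant under time shifts, and the maximum of $|\Pi y|$ on it is $\rho$.

\medskip
{\it (e) The number of branches.} Write $\cL=L^\varphi$, and suppose that
$h\in\cH$ normalizes $\cL$. Then $h$ preserves the complex space $U\neq0$, so
$hv=\zeta v$ for some $v\in U\setminus\{0\}$ and $\zeta\in S^1$. By
\eqref{eq:max}, $(h,\zeta^{-1})\in\cL$, so $h\in L$. Thus the normalizer of
$\cL$ is $L\times S^1$, and $\cL$ has exactly $\nu=[\cH:L]=|\cK/\cL|_{S^1}$
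conjugates $\cL_i=h_i\cL h_i^{-1}$.

Take distinct small radii $\rho_1,\dots,\rho_\nu$. Then $h_iK_{\rho_i}$ is a
branch fixed by $\cL_i$, and these $\nu$ sets are distinct because $|\Pi y|$
has different maxima on them. This proves the first assertion.

Under the additional hypothesis, $m=1$ and $E=V^c$. A point of $h_iK_{\rho_i}$
has the same isotropy group as the vector $z=\Pi y\neq0$, and this group is
$\cL_i$ by \eqref{eq:max}. Hence the branches are pairwise disjoint. \qed

\begin{remark}
The existence of a branch fixed by a twisted subgroup $\cL$ required only
$\ft((V^c)^{\cL})\neq0$. Disjointness also survives many resonances. Indeed, if
$h_iK_\rho$ meets $h_jK_\rho$ for arbitrarily small $\rho$, then the
corresponding vectors $z/|z|$ accumulate at a unit vector of $\ker A(\mu_o)$
fixed by both $\cL_i$ and $\cL_j$. So the two branches are disjoint for small
radii whenever no such vector exists.
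\end{remark}

\section{Case Study of a Resonant $D_4$-Symmetric System}\label{sec:example}

Both here and in \cite{BKKR}, a branch is a set of solutions, and distinct
branches are allowed to overlap. We show that, at a resonance, the count cannot
be strengthened to a count of geometrically different families. The underlying
effect, that a resonance can enlarge the symmetry of the bifurcating solutions,
is well known \cite{Fiedler,IV}.

On $V=\bc^4\simeq\br^8$, consider the system
\begin{equation}\label{eq:example}
\dot v=(1+i-|v|^2)v,\qquad
\dot z_j=(\alpha+i)z_j+\overline z_ju\quad(j=1,2),\qquad
\dot u=2(i-\alpha)u+z_1^2+z_2^2.
\end{equation}
The circle rotates $v$ only, and $\Gamma=D_4$ acts by signed permutations of
$(z_1,z_2)$.

\paragraph{The hypotheses.} Take $\oa=0$, $\ow=1$, and let $\ox$ be the point
$v=1$, $z_1=z_2=u=0$. The $v$-component of $D_{(w,x)}\Phi$ is
$(\phi,v)\mapsto-i\phi-2\operatorname{Re}v$, and the other blocks are
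invertible. So (A3) holds, and (A4) holds with $\cH=D_4$. The characteristic
roots are $0$, $-2$, $\alpha\pm i$ (double) and $-2\alpha\pm2i$, so (A5) holds
with $\beta_o=1$. Let
\[
\cL:=\{(\operatorname{diag}(\epsilon_1,\epsilon_2),\epsilon_1):\
\epsilon_1,\epsilon_2=\pm1\}.
\]
The space $(V^c)^{\cL}$ is the complexified $z_1$-plane, and all its non-zero
vectors have isotropy group $\cL$. So $(\cL)$ is maximal. The only member of
$\mathfrak N$ is the complexified $(z_1,z_2)$-space, whose crossing number is
$-2$. Thus Theorem \ref{main} applies, with $|\cK/\cL|_{S^1}=2$.

\paragraph{The solutions.} With $q=z_1^2+z_2^2$, system \eqref{eq:example}
gives
\[
\frac{d}{dt}(\overline uq)=|q|^2+2|u|^2\big(|z_1|^2+|z_2|^2\big).
\]
Along a relative periodic solution $\overline uq$ is periodic, so $q\equiv0$.
Minimal symmetry $(\cL)$ forces one of $z_1,z_2$ to vanish identically, and
then both vanish. Also, $|v|$ is periodic and solves a scalar autonomous
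equation, so $|v|\equiv1$ for small $y$. Then $v=e^{i(t+c)}$, and smallness of
$y$ forces $\phi=0$. Since $y$ is non-constant, so is $u$. Hence every small
solution with minimal symmetry $(\cL)$ has the form
\[
\alpha=0,\qquad (v,z_1,z_2,u)=(e^{i(t+c)},0,0,u_0e^{2it}),\qquad u_0\ne0.
\]
Up to rotations and time shifts, this is a single family parametrized by
$|u_0|$. It is fixed by both conjugates of $\cL$, and every branch with minimal
symmetry $(\cL)$ begins along it.

\begin{thebibliography}{99}

\bibitem{BKKR} Z. Balanov, P. Kravetc, W. Krawcewicz and D. Rachinskii,
{\it Hopf bifurcation of relative periodic solutions: case study of a ring of
passively mode-locked lasers}, arXiv:1703.09154 (2017).

\bibitem{AED} Z. Balanov, W. Krawcewicz and H. Steinlein, {\it Applied
Equivariant Degree}, AIMS, Springfield, 2006.

\bibitem{Bartsch} T. Bartsch, {\it The global structure of the zero set of a
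family of semilinear Fredholm maps}, Nonlinear Anal. 17 (1991), 313--331.

\bibitem{CMY} S.-N. Chow, J. Mallet-Paret and J. A. Yorke, {\it Global Hopf
bifurcation from a multiple eigenvalue}, Nonlinear Anal. 2 (1978), 753--763.

\bibitem{CS} M. Crabb and M. Singh, {\it Some remarks on the parametrized
Borsuk--Ulam theorem}, arXiv:1711.02397 (2017).

\bibitem{Dold} A. Dold, {\it Parametrized Borsuk--Ulam theorems}, Comment.
Math. Helv. 63 (1988), 275--285.

\bibitem{Fiedler} B. Fiedler, {\it Global Bifurcation of Periodic Solutions
with Symmetry}, Lecture Notes in Math. 1309, Springer, 1988.

\bibitem{Ghanem} Z. Ghanem, {\it The complex spectral flow: spectral conditions
for two-parameter equivariant bifurcation guarantees}, arXiv:2606.05428 (2026).

\bibitem{GS} M. Golubitsky and I. Stewart, {\it Hopf bifurcation in the
presence of symmetry}, Arch. Rational Mech. Anal. 87 (1985), 107--165.

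\bibitem{HBR} E. Hooton, Z. Balanov and D. Rachinskii, {\it Guaranteed
estimates for the length of branches of periodic orbits for equivariant Hopf
bifurcation}, arXiv:2002.03457 (2020).

\bibitem{Hus} D. Husemoller, {\it Fibre Bundles}, 3rd ed., Springer, 1994.

\bibitem{Ize} J. Ize, {\it Obstruction theory and multiparameter Hopf
bifurcation}, Trans. Amer. Math. Soc. 289 (1985), 757--792.

\bibitem{IV} J. Ize and A. Vignoli, {\it Equivariant Degree Theory},
de Gruyter, 2003.

\bibitem{Krupa} M. Krupa, {\it Bifurcations of relative equilibria}, SIAM J.
Math. Anal. 21 (1990), 1453--1486.

\bibitem{MS} J. Milnor and J. Stasheff, {\it Characteristic Classes},
Princeton University Press, 1974.

\bibitem{Pej} J. Pejsachowicz, {\it Bifurcation of Fredholm maps I. The index
bundle and bifurcation}, arXiv:1005.2077 (2010).

\bibitem{Why} G. T. Whyburn, {\it Topological Analysis}, Princeton University
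Press, 1958.

\bibitem{Wulff} C. Wulff, {\it Transitions from relative equilibria to relative
periodic orbits}, Doc. Math. 5 (2000), 227--274.

\end{thebibliography}
\end{document}
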